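\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{Square-section braid groups and the stable range for hard squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the configuration space of $n$ unit squares in the $w$ by $h$ rectangle with the configuration space of $n$ points in the plane.
For $w,h\ge3$, we show that the fundamental group of the unordered space of squares is the braid group exactly when $n\le wh-4$, apart from two cases in the $3$ by $3$ square, where it is a torus knot group.
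This settles a conjecture of Pham, Wawrykow, and Zweiback, whose predicted threshold $wh-6$ is correct only for that square.
In general degree, we prove that the inclusion of squares into points is $(k+1)$-connected whenever $w,h\ge k+2$ and $n\le wh-(k+1)(k+2)$.
This proves a conjecture of Alpert, Kahle, and MacPherson in a stronger, homotopical form.
\end{abstract}

\section{Introduction}

We determine, for every rectangle with sides $w,h\ge3$, when the square-section braid group $SBr_n(R_{w,h})$ is Artin's braid group $Br_n$.
Pham, Wawrykow, and Zweiback \cite[Theorem 1.5]{PWZ} showed that these groups have the same abelianization if at least three units of area are left empty.
We show that four empty units make the groups themselves agree, unless $w=h=3$, and that three never do.
We also show that if $w,h\ge k+2$, then $(k+1)(k+2)$ empty units make the spaces of squares and of points agree through degree $k$, however large the rectangle is.

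\subsection{Square configuration spaces}

Let $F_n(\R^2)$ and $C_n(\R^2)$ be the ordered and unordered configuration spaces of $n$ points in the plane.
Both are aspherical, and $\pi_1C_n(\R^2)=Br_n$.

\begin{defn}
For positive integers $w$ and $h$, let $R_{w,h}=[\frac12,w+\frac12]\times[\frac12,h+\frac12]$.
Recording each axis-parallel unit square in $R_{w,h}$ by its center, set
\[
SF_n(R_{w,h})=\big\{(z_1,\dots,z_n)\in([1,w]\times[1,h])^n:\|z_i-z_j\|_\infty\ge1\text{ for }i\ne j\big\}\subset F_n(\R^2).
\]
We write $SC_n(R_{w,h})\subset C_n(\R^2)$ for its quotient by $S_n$, and $SBr_n(R_{w,h})$ for $\pi_1SC_n(R_{w,h})$.
We call $wh-n$ the number of \emph{holes}.
\end{defn}

A map is \emph{$j$-connected} if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$.
Such a map is bijective on $H_i$ for $i<j$ and surjective on $H_j$, with any local coefficients.

\subsection{Main results}

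\begin{thm}\label{thm:pi1}
Let $w,h\ge3$ and $1\le n\le wh$.
The following are equivalent.
\begin{enumerate}
\item[(a)] The natural map $SBr_n(R_{w,h})\to Br_n$ is an isomorphism.
\item[(b)] The groups $SBr_n(R_{w,h})$ and $Br_n$ are isomorphic.
\item[(c)] $n\le wh-4$, and $(w,h,n)$ is neither $(3,3,4)$ nor $(3,3,5)$.
\end{enumerate}
Moreover, $SBr_n(R_{3,3})\cong\langle\delta,\varepsilon\mid\delta^n=\varepsilon^{n-1}\rangle$ for $3\le n\le6$.
\end{thm}

It was conjectured in \cite[Subsection 5.3]{PWZ} that (b) holds if and only if $n\le wh-6$.
Thus the ``if'' half of that conjecture is true, and the ``only if'' half fails for every rectangle other than $R_{3,3}$.
Passing to the ordered spaces gives the following.

\begin{cor}\label{cor:pure}
Under condition (c), the fundamental group of $SF_n(R_{w,h})$ is the pure braid group.
In particular, the inclusion into $F_n(\R^2)$ is bijective on $H_1$ and surjective on $H_2$.
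\end{cor}

Our second theorem covers all degrees.

\begin{thm}\label{thm:conn}
Let $k\ge0$, $w,h\ge k+2$, and $n\le wh-(k+1)(k+2)$.
Then the inclusions
\[
SF_n(R_{w,h})\hookrightarrow F_n(\R^2)\qquad\text{and}\qquad SC_n(R_{w,h})\hookrightarrow C_n(\R^2)
\]
are $(k+1)$-connected.
\end{thm}

The resulting isomorphism on $H_k$ of the ordered spaces was conjectured by Alpert, Kahle, and MacPherson \cite[Conjecture 6(ii)]{AKM2}.
For no $k$ can either of the constants $k+2$ and $(k+1)(k+2)$ be lowered in Theorem~\ref{thm:conn}; see Proposition~\ref{prop:sharp}.
A particular rectangle may need fewer holes, as Theorem~\ref{thm:pi1} shows for $k=1$.
We do not determine this finer threshold for $k\ge2$.

\subsection{A short history of the stable range}

\emph{Sparse configurations:}
Plachta \cite{Pla} proved that squares and points have the same homotopy type if $w,h\ge n$.
Alpert, Kahle, and MacPherson \cite{AKM1} found a cell model for disks in an infinite strip of height $h$, which shows that the inclusion of that space into $F_n(\R^2)$ is $(h-1)$-connected.

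\emph{Dense configurations:}
Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS} gave a cubical model for $SF_n(R_{w,h})$.
Using it, Alvarado-Gardu\~no, Gonz\'alez, and Kahle \cite{AGK} described the square-section braid groups with one hole and most of those with $h=2$, and Alvarado-Gardu\~no and Gonz\'alez \cite{AG} treated two holes.

\emph{Homological stability:}
The closest earlier result to Theorem~\ref{thm:conn} is due to Gonz\'alez, Kahle, and Wawrykow \cite[Theorems 1.3 and 1.5]{GKW}.
For $w\ge h\ge k+2$ they obtained an isomorphism on $H_k$ of the ordered spaces with $\max\{(k+1)(k+2),hk+2\}$ holes, and with six holes if $k=1$.
For $k\ge2$ this gives the conjecture of \cite{AKM2} when $h\le k+3$, but the number of holes grows with the rectangle.
They expected surjectivity on $H_k$ to fail with fewer than $k(k+1)$ holes; Corollary~\ref{cor:pure} shows that for $k=2$ it need not.

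\subsection{Proof strategy and outline of the paper}

In Section~\ref{sec:models} we forget the heights of the squares and remember only which squares lie above which.
This gives a cube complex whose cells are heaps of pieces in the sense of Viennot \cite{Vie}.
We show that in low degrees it is enough to consider heaps with many maximal pieces.
The proof combines the cover by rightmost squares from \cite{GKW} with a one-directional version of the apex filtration from \cite{ABKMS}.

In Section~\ref{sec:homology} we prove the homological form of Theorem~\ref{thm:conn}.
As in \cite{GKW,PWZ}, we pin squares against a wall until a full row can be deleted.
The new point is that all but $k+1$ squares of the row can be pinned at once, so the number of holes needed to finish the row does not depend on its length.

In Section~\ref{sec:pi1} we prove Theorem~\ref{thm:pi1} and deduce Theorem~\ref{thm:conn}.
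We realize Artin's two-generator presentation \cite{Art} in the $4$ by $3$ rectangle and then add one row at a time.
A Stiefel--Whitney class shows that three holes are too few.
Section~\ref{sec:further} treats sharpness and states two questions.

\section{Two cube complexes}\label{sec:models}

In this section we replace the space of squares by a complex of heaps, and we prove the one fact about this complex that holds regardless of the number of holes.

\subsection{Grids and heaps}

Give $\R^2$ its square cell structure with vertex set $\Z^2$, and call the vertices \emph{sites}.
For a subcomplex $K$, let $DF_n(K)\subset K^n$ be the union of all products of $n$ pairwise disjoint closed cells, and let $DC_n(K)=DF_n(K)/S_n$.
We refer to the points of a configuration as \emph{particles}.
Put $K_{w,h}=[1,w]\times[1,h]$, where $w$ and $h$ may be infinite.

We use two known results.
First, $DF_n(K_{w,h})$ is a deformation retract of $SF_n(R_{w,h})$ \cite[Theorem 3.5]{ABKMS}, and hence $DC_n(K_{w,h})\simeq SC_n(R_{w,h})$.
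Second, $SF_n(R_{w,h})\hookrightarrow F_n(\R^2)$ is a homotopy equivalence if $w,h\ge n$ \cite{Pla}.
In particular, $DF_n(K_{\infty,\infty})\simeq F_n(\R^2)$.

\begin{defn}
Call the integers in $[1,w]$ \emph{columns}.
A \emph{piece} is a \emph{monomer} $\{c\}$ or a \emph{dimer} $[c,c+1]$ contained in $[1,w]$.
A \emph{heap} is an $n$-tuple of pieces together with a choice, for each intersecting pair, of which piece lies below the other.
These choices are required to have no directed cycle, so they generate a partial order.
The \emph{level} of a piece is the number of pieces in a longest chain with that piece on top.

Each heap indexes a cube, the product of its pieces.
Its facets are obtained by replacing one dimer by an endpoint and forgetting the choices for pairs that no longer intersect.
We write $Y_n(w,\infty)$ for the resulting cube complex.
\end{defn}

A point of $Y_n(w,\infty)$ is thus a tuple $(x_1,\dots,x_n)\in[1,w]^n$ with a heap structure on the smallest pieces containing the $x_i$.

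\begin{defn}
A \emph{profile} is a sequence $H=(H_1,\dots,H_w)$ of positive integers.
A heap \emph{fits under} $H$ if every piece meeting column $c$ has level at most $H_c$.
These heaps form a subcomplex $Y_n(H)$, which we write as $Y_n(w,h)$ if $H$ has constant value $h$.
Let $K_H$ be the full subcomplex of the grid on the sites $(c,y)$ with $1\le y\le H_c$.
\end{defn}

\begin{prop}\label{prop:model}
Recording the horizontal coordinates and the vertical orders defines a homotopy equivalence $DF_n(K_H)\to Y_n(H)$, compatible with inclusions.
\end{prop}

\begin{proof}
The fiber over an interior point of the cube of a heap consists of the vectors $(y_1,\dots,y_n)$ such that $1\le y_i\le H_c$ for each column $c$ of piece $i$, and $\lceil y_i\rceil<\lfloor y_j\rfloor$ whenever piece $i$ is below piece $j$.
It is nonempty exactly when the heap fits under $H$.
It can then be contracted by lowering each $y_i$ to the level of piece $i$, one coordinate at a time, in an order extending the partial order.
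A piecewise linear map of compact polyhedra with contractible fibers is a homotopy equivalence \cite{Sma}.
\end{proof}

Taking unions extends this to infinite $w$ and $h$, so $Y_n(\infty,\infty)\simeq F_n(\R^2)$.
In this section and the next, \emph{all homology has coefficients in an arbitrary local system restricted from $Y_n(\infty,\infty)$}.
Reflecting the grid in its diagonal shows that a vanishing statement for a pair of complexes $Y_n(w,h)$ remains true when widths and heights are exchanged.

\subsection{Heaps with many maximal pieces}

For a complex $Y$ of heaps, let $Y^r\subset Y$ be the subcomplex of heaps with at least $r$ maximal pieces.
We will use the following count:
\begin{equation}\label{eq:count}
\text{a heap with $i$ dimers that meets $s$ columns has at least $s-i$ maximal pieces.}
\end{equation}
Indeed, the union of the pieces has at least $s-i$ components, and each component contains a maximal piece.

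We start with infinite width.
Part (b) of the next lemma is the analog for squares of the strip theorem of \cite{AKM1}.

\begin{lem}\label{lem:strip}
Let $1\le h\le\infty$.
\begin{enumerate}
\item[(a)] $H_i\big(Y_n(\infty,h),Y_n^r(\infty,h)\big)=0$ for $i\le n-r$.
\item[(b)] $H_i\big(Y_n(\infty,\infty),Y_n(\infty,h)\big)=0$ for $i\le h-1$.
Equivalently, $H_i\big(Y_n(\infty,\infty),Y_n(w,\infty)\big)=0$ for $i\le w-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on $n$, the case $n=0$ being clear.
For a nonempty set $I$ of labels, let $U_I$ be the subpolyhedron on which $x_i=\max_jx_j$ for all $i\in I$.
The sets $U_{\{i\}}$ form a cover whose intersections are the $U_I$.
In the Mayer--Vietoris spectral sequence, $U_I$ contributes with a degree shift of $|I|-1$.

Deform $U_I$ by adding $t\in[0,2]$ to each $x_i$ with $i\in I$.
This creates no new intersections of pieces, so it raises no level and keeps maximal pieces maximal.
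It shows that we may replace $U_I$ by the subspace on which the coordinates in $I$ exceed all others by at least $2$.
There, the pieces in $I$ form a separate chain.

In (a), the pair associated with $I$ is therefore empty or equivalent to a disjoint union of copies of
$\big(Y_{n-|I|}(\infty,h),Y^{r-1}_{n-|I|}(\infty,h)\big)$.
By induction it contributes nothing in total degrees up to $(|I|-1)+(n-|I|)-(r-1)=n-r$.
In (b), the pair is equivalent to a disjoint union of copies of $\big(Y_{n-|I|}(\infty,\infty),Y_{n-|I|}(\infty,h)\big)$ if $|I|\le h$, and induction applies.
If $|I|>h$, the degree shift is already at least $h$.
\end{proof}

The \emph{apex} of a heap is the vertex obtained by replacing each dimer by its right endpoint.
Given subcomplexes $B\subset A\subset Y_n(\infty,\infty)$, filter the cellular chains of $(A,B)$ by the sum of the coordinates of the apex.
The associated graded complex is $\bigoplus_vC_v$, where $C_v$ is spanned by the heaps in $A\setminus B$ with apex $v$.
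All these cubes contain $v$, so the coefficients on $C_v$ are constant.

\begin{lem}\label{lem:apex}
Suppose that membership of a heap in $A\setminus B$ depends only on its apex and its partial order.
Then $C_v$ is acyclic unless the columns occupied by $v$ are $1,\dots,s$ for some $s$.
\end{lem}

\begin{proof}
Suppose that in $v$ column $c$ is empty and piece $i$ is in column $c+1$.
In a heap with apex $v$, every piece meeting $c$ also meets $c+1$.
Hence changing piece $i$ between $\{c+1\}$ and $[c,c+1]$ affects neither the apex nor the partial order.
It follows that $C_v$ is the mapping cone of the identity on the subcomplex in which piece $i$ is a monomer.
\end{proof}

\begin{prop}\label{prop:spread}
For $1\le h\le\infty$, we have $H_i\big(Y_n(w,h),Y^r_n(w,h)\big)=0$ if $i\le\min\{w,n\}-r$.
\end{prop}

\begin{proof}
Let $A=Y_n(\infty,h)$ and $B=A^r\cup Y_n(w,h)$.
Consider a heap in $A\setminus B$ whose apex occupies the columns $1,\dots,s$.
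Then $s\ge w+1$ and the heap has at most $r-1$ maximal pieces, so by \eqref{eq:count} its dimension is at least $w-r+2$.
Lemma~\ref{lem:apex} now gives $H_{i+1}(A,B)=0$ for $i\le w-r$.
The claim follows from Lemma~\ref{lem:strip}(a) and the exact sequence
\[
H_{i+1}(A,B)\to H_i\big(Y_n(w,h),Y_n^r(w,h)\big)\to H_i(A,A^r).\qedhere
\]
\end{proof}

\section{Homology with local coefficients}\label{sec:homology}

In this section we prove the homological form of Theorem~\ref{thm:conn}.
The induction requires rectangles with an incomplete top row.
Let $w\ge2$, and abbreviate $Y_n(w,\infty)$ to $Y_n$.
For a set $T$ of columns, write $H+T$ and $H-T$ for the profiles obtained by raising and lowering $H$ by one on $T$.
We write $h$ for the constant profile.

\begin{prop}\label{prop:main}
Let $k\ge-1$ and $w,h\ge k+2$.
If the number of holes $d=wh+|T|-n$ satisfies
\[
d\ge(k+1)(k+2)+\min\{|T|,k+1\},
\]
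then $H_i\big(Y_n,Y_n(h+T)\big)=0$ for $i\le k+1$.
\end{prop}

Note that the bound on $d$ holds for every $T$ once $d\ge(k+2)^2-1$.
For $k=-1$ the proposition is true because $Y_n(h+T)$ is nonempty and $Y_n$ is connected by Lemma~\ref{lem:strip}(b).
From now on we fix $k\ge0$, take $w\ge k+2$, and assume the proposition for all smaller values of $k$.
The hypotheses for $k$ imply those for $k-1$, so it remains to prove the vanishing of
\[
M_n(H):=H_{k+1}\big(Y_n,Y_n(H)\big)
\]
for $H=h+T$.
Subsection~\ref{sub:pin} finds generators for this group, Subsection~\ref{sub:rect} treats $T=\emptyset$, and Subsection~\ref{sub:teeth} treats general $T$.

\subsection{Pinned classes}\label{sub:pin}

Given a set $S$ of columns, choose a label for each and place the corresponding monomers on top of a heap of the remaining labels.
This defines a \emph{stacking map}
\[
\big(Y_{n-|S|},Y_{n-|S|}(H-S)\big)\to\big(Y_n,Y_n(H)\big).
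\]
It extends to infinite width, so our local systems pull back to local systems of the permitted kind.
A class in $M_n(H)$ is \emph{pinned on $S$} if it lies in the image of $M_{n-|S|}(H-S)$ under a stacking map.
Such a class is also pinned on each subset of $S$.

For a set $V$ of columns, a superscript $V,t$ denotes the subcomplex of heaps that have at least $t$ maximal pieces all of whose columns lie in $V$.

\begin{lem}\label{lem:pin}
Let $H=h+T$, where $h\ge k+1$ and $d=wh+|T|-n\ge(k+1)^2$.
Let $V\subset T$ and $t\ge1$.
\begin{enumerate}
\item[(a)] The group $H_i\big(Y_n^{V,t},Y_n^{V,t}(H)\big)$ vanishes for $i\le k$.
For $i=k+1$, it is generated by the images of the groups $M_{n-t}(H-S)$ under stacking maps, where $S\subset V$ and $|S|=t$.
\item[(b)] Put $r=t+w-|V|$.
If $H_{k+1}(Y_n,Y_n^r)=0$ and $H_k\big(Y_n(H),Y_n^r(H)\big)=0$, then $M_n(H)$ is generated by classes pinned on $t$-element subsets of $V$.
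\end{enumerate}
\end{lem}

\begin{proof}
For a set $I$ of labels, let $P_I\subset Y_n$ be the subcomplex in which the pieces labeled by $I$ are maximal and have their columns in $V$.
These pieces are pairwise disjoint.
Filter the pair $\big(P_I,P_I\cap Y_n(H)\big)$ by the number $j$ of dimers among them.
The associated graded complex has one summand for each position of these pieces.
If the pieces cover the set $S$ of columns, the summand is the chain complex of
\[
\big(Y_{n-|I|},Y_{n-|I|}(H-S)\big)
\]
shifted up by $j$, and this pair has $d-j$ holes.

If $j=0$, then Proposition~\ref{prop:main} for $k-1$ shows that the summand has no homology through degree $k$.
If $1\le j\le k+1$, then
\[
d-j\ge(k+1)^2-j\ge(k-j+2)^2-1,
\]
so Proposition~\ref{prop:main} for $k-j$ shows that the shifted summand has no homology through degree $k+1$.
The same is trivially true if $j\ge k+2$.
Thus $\big(P_I,P_I\cap Y_n(H)\big)$ has no homology through degree $k$, and its homology in degree $k+1$ comes from the summands with $j=0$.

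The $P_I$ with $|I|=t$ cover $Y_n^{V,t}$, and $P_I\cap P_J=P_{I\cup J}$.
Part (a) now follows from the Mayer--Vietoris spectral sequence.

Under the hypotheses of (b), the map $H_{k+1}\big(Y_n^r,Y_n^r(H)\big)\to M_n(H)$ is surjective.
At most $w-|V|$ maximal pieces of a heap can meet a column outside $V$, so $Y_n^r\subset Y_n^{V,t}$.
Hence this surjection factors through the group described in (a).
\end{proof}

\begin{lem}\label{lem:gen}
Let $h\ge k+2$ and $wh-n\ge(k+1)^2$.
\begin{enumerate}
\item[(a)] $M_n(h)$ is generated by classes pinned on one column.
\item[(b)] If $n\ge w$, then $M_n(h)$ is generated by classes pinned on $w-k-1$ columns.
\item[(c)] For every $T$, the group $M_n(h+T)$ is generated by the image of $M_n(h)$ and by classes pinned on one column of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $n\ge1$.
Lemma~\ref{lem:pin} applies to $h+T$, and also to the profile $h$, regarded as $h-1$ with a complete top row.
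For (a) and (b), apply Lemma~\ref{lem:pin}(b) to $h$, taking $V$ to be the set of all columns.
In (a) we have $r=t=1$, and the hypotheses hold because every heap has a maximal piece.
In (b) we have $r=t=w-k-1$, and they hold by Proposition~\ref{prop:spread}.

For (c), consider a heap that fits under $h+T$ but not under $h$.
It has a piece of level $h+1$, which is maximal and has its columns in $T$.
Therefore $Y_n(h+T)=Y_n(h)\cup Y_n^{T,1}(h+T)$, and there is a Mayer--Vietoris sequence
\[
M_n(h)\oplus H_{k+1}\big(Y_n^{T,1},Y_n^{T,1}(h+T)\big)\to M_n(h+T)\to H_k\big(Y_n^{T,1},Y_n^{T,1}(h)\big).
\]
By Lemma~\ref{lem:pin}(a), the last group vanishes and the second summand on the left contributes sums of classes pinned on one column of $T$.
\end{proof}

\subsection{Rectangles}\label{sub:rect}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $T=\emptyset$]
We induct on the perimeter, and for each perimeter we first treat the rectangles whose width is at most their height.
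If the height is $k+2$, then so is the width, and $n\le k+2$.
In that case every heap fits and there is nothing to prove.

Suppose next that the height is $h+1$, where $h\ge k+2$ and $w\le h+1$.
Write $d=w(h+1)-n$.
We may assume $n>h+1\ge w$, since otherwise every heap fits.
Let $A_s\subset M_n(h+1)$ be the subgroup generated by the classes pinned on $s$ columns.
Lemma~\ref{lem:gen}(b) gives $A_{w-k-1}=M_n(h+1)$.
Deleting a full row does not change the number of holes, so $M_{n-w}(h)=0$ by induction, and $A_w=0$.
It therefore suffices to show that $A_s\subset A_{s+1}$ for $w-k-1\le s<w$.

Let $S$ be a set of $s$ columns, and let $U$ be its complement.
A class pinned on $S$ comes from $M_{n-s}(h+U)$, and
\[
wh-(n-s)=d-|U|\ge(k+1)(k+2)-(k+1)=(k+1)^2.
\]
By parts (c) and (a) of Lemma~\ref{lem:gen}, the group $M_{n-s}(h+U)$ has generators of two kinds.
Those of the first kind are pinned on a column of $U$, and they map into $A_{s+1}$.
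Those of the second kind come from a class $\alpha\in M_{n-s}(h)$ pinned on some column $c$.

On top of a heap that fits under $h$, the $s$ stacked pieces can slide along row $h+1$.
Hence the stacking maps $\big(Y_{n-s},Y_{n-s}(h)\big)\to\big(Y_n,Y_n(h+1)\big)$ for any two sets of $s$ columns are homotopic, provided the labels occur in the same order.
Since $s<w$, we may compute the image of $\alpha$ using a set $S'$ that omits $c$.
That image is then pinned on $S'\cup\{c\}$, so it lies in $A_{s+1}$.

Finally, suppose $w>h$.
The case just proved and Lemma~\ref{lem:strip}(b) give $H_{k+1}\big(Y_n(\infty,\infty),Y_n(h,w)\big)=0$, and by reflection $H_{k+1}\big(Y_n(\infty,\infty),Y_n(w,h)\big)=0$.
As $w\ge k+3$, Lemma~\ref{lem:strip}(b) also gives $H_{k+2}\big(Y_n(\infty,\infty),Y_n\big)=0$.
The exact sequence of the triple shows that $M_n(h)=0$.
\end{proof}

\subsection{Incomplete top rows}\label{sub:teeth}

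\begin{proof}[Proof of Proposition~\ref{prop:main} for $T\ne\emptyset$]
We induct on $|T|$.
Pinning a monomer on a column of $T$ lowers $|T|$ and preserves $d$, so every class of $M_n(h+T)$ pinned on such a column is zero.
Put $e=wh-n=d-|T|$.

\emph{Case 1: $e\ge(k+1)(k+2)$.}
Here $M_n(h)=0$ by Subsection~\ref{sub:rect}, and Lemma~\ref{lem:gen}(c) finishes the proof.

Case 1 includes all $T$ with $|T|\le k+1$.
In the remaining cases we therefore have
\[
|T|\ge k+2,\qquad d\ge(k+1)(k+3),\qquad n>w(k+2)-(k+1)(k+2)\ge w.
\]

\emph{Case 2: $(k+1)^2\le e<(k+1)(k+2)$.}
By Lemma~\ref{lem:gen}(c), the map $M_n(h)\to M_n(h+T)$ is surjective.
By Lemma~\ref{lem:gen}(b), its source is generated by classes pinned on $w-k-1$ columns.
Any such set of columns meets $T$, so these classes map to zero.

\emph{Case 3: $e\le k(k+2)$.}
Now $|T|=d-e\ge2k+3$.
A heap that fits under $h+T$ misses at most $d/h\le k+|T|/(k+2)$ columns.
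If it has at most $k$ dimers, then by \eqref{eq:count} its number of maximal pieces is at least
\[
w-2k-\frac{|T|}{k+2}>w-|T|,
\]
where we used $(2k+3)(k+1)>2k(k+2)$.
So for $r=w-|T|+1$, the subcomplex $Y_n^r(h+T)$ contains the $k$-skeleton of $Y_n(h+T)$.
Also, $H_{k+1}(Y_n,Y_n^r)=0$ by Proposition~\ref{prop:spread}.
Lemma~\ref{lem:pin}(b), with $V=T$ and $t=1$, gives $M_n(h+T)=0$.
\end{proof}

This completes the induction on $k$.
We record the two consequences needed below.

\begin{cor}\label{cor:homology}
\leavevmode
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem~\ref{thm:conn}, the preimage of $SC_n(R_{w,h})$ in the universal cover of $C_n(\R^2)$ has no reduced integral homology through degree $k$.
\item[(b)] Let $w,h\ge2$.
The map $\pi_1DC_n(K_{h+T})\to Br_n$ is surjective if there are at least three holes, or if $T=\emptyset$ and there are at least two.
\end{enumerate}
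\end{cor}

\begin{proof}
Proposition~\ref{prop:main} and Lemma~\ref{lem:strip}(b) give $H_i\big(Y_n(\infty,\infty),Y_n(h+T)\big)=0$ for $i\le k+1$.
Take coefficients in the group ring of $\pi_1F_n(\R^2)$.
The spaces $F_n(\R^2)$ and $C_n(\R^2)$ have the same contractible universal cover, so this proves (a).
For $k=0$ it says that the preimage of $DC_n(K_{h+T})$ is connected, which proves (b).
\end{proof}

\section{$SBr_n(R_{w,h})$ for $w,h\ge3$}\label{sec:pi1}

In this section we prove Theorem~\ref{thm:pi1}.
Subsection~\ref{sub:ring} handles the two smallest rectangles, Subsection~\ref{sub:row} adds a row, and Subsection~\ref{sub:three} rules out three or fewer holes.
We use the fact that $Br_n$ is Hopfian, meaning that its surjective endomorphisms are injective \cite[Section 1.3]{KT}.

\subsection{The $3$ by $3$ and $4$ by $3$ rectangles}\label{sub:ring}

Let $w\in\{3,4\}$, $3\le n\le2w$, and $X=DC_n(K_{w,3})$.
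Let $Z$ be the boundary cycle of $K_{w,3}$, which has $2w+2$ sites, and let $J=[2,w-1]\times\{2\}$.
A \emph{spoke} is a grid edge from $Z$ to $J$.
Let $X'\subset X$ be the subcomplex in which at most one particle is off $Z$.
If $w=3$, then $X'=X$.

Write $C_{1,n-1}(S^1)$ for the space of $n$ points on a circle, one of which is marked.

\begin{lem}\label{lem:ring}
The complex $X'$ is homotopy equivalent to the double mapping cylinder of
\[
C_n(S^1)\leftarrow C_{1,n-1}(S^1)\to C_{n-1}(S^1),
\]
where the maps forget the marking and delete the marked point.
Hence $\pi_1X'=\langle\delta,\varepsilon\mid\delta^n=\varepsilon^{n-1}\rangle$ and $H_2(X';\Z)=0$.
\end{lem}

\begin{proof}
Identify $K_{w,3}$ with the mapping cylinder of a map $Z\to J$, so that each open cell outside $Z\cup J$ is $\alpha\times(0,1)$ for a point or open arc $\alpha\subset Z$.
The closure of this cell meets $Z$ in $\overline\alpha$, which contains at most three sites.
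Let $W$ be the space of pairs $(z,x)$, where $z\in\alpha$ for one of these sets $\alpha$, and $x$ lies in a cell of $DC_{n-1}(Z)$ whose particles do not touch $\overline\alpha$.
Then $X'$ is the double mapping cylinder of
\[
DC_n(Z)\leftarrow W\to DC_{n-1}(Z)\times J.
\]
Each fiber of $W\to Z$ is the complex of $n-1$ unlabeled particles on a path with at least $2w-1$ sites, which is contractible.
So $W\to C_{1,n-1}(Z)$ is a homotopy equivalence.
So is $DC_m(Z)\to C_m(Z)$ whenever $Z$ has more than $m$ sites \cite{Abr,PS}.
This proves the first claim.

All three configuration spaces of the circle are homotopy equivalent to circles.
Their fundamental groups are generated by the rotation $\delta$ through $1/n$ of a turn, the full rotation, and the rotation $\varepsilon$ through $1/(n-1)$ of a turn, respectively.
The full rotation maps to $\delta^n$ and to $\varepsilon^{n-1}$.
The remaining claims follow from van Kampen's theorem and the Mayer--Vietoris sequence.
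\end{proof}

Picture the double mapping cylinder as $n$ points on the boundary of a disk, one of which may travel along a radius to the center.
A \emph{swap} of two cyclically consecutive points is the following loop, during which the other $n-2$ points stay fixed.
The leading point goes to the center and returns to the boundary directly behind its partner, and the two then slide back to the original pair of positions.
The homotopy class of a swap does not depend on the radii used, and swaps vary continuously with the configuration.

In the loop $\varepsilon$, the marked point waits at the center while the others advance one place, so that exactly one of them passes it.
Following this by $\delta^{-1}$ returns all but these two points to their places.
Thus $\tau=\varepsilon\delta^{-1}$ is a swap, and $\delta^j\tau\delta^{-j}$ is the swap of the pair $j$ places further back.

\begin{prop}\label{prop:base}
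For $n\le8$, the map $SBr_n(R_{4,3})\to Br_n$ is an isomorphism.
\end{prop}

\begin{proof}
By \cite{Pla} we may assume $n\ge4$.
Name the sites as follows:
\[
\begin{array}{cccc}
0&1&2&3\\
9&p&q&4\\
8&7&6&5
\end{array}
\]

\emph{Generators.}
We show that $\pi_1X'\to\pi_1X$ is surjective.
The vertices outside $X'$ are those in which both $p$ and $q$ are occupied, and they span a copy of $DC_{n-2}(Z)\simeq S^1$.
An edge loop leaves $X'$ only in \emph{excursions}, each consisting of an inward move along a spoke, a path in $DC_{n-2}(Z)$, and an outward move along a spoke.

For the spoke with outer end $c$, let $D_c\subset DC_{n-2}(Z)$ be the contractible subcomplex in which no particle touches $c$.
Call a lift of $D_c$ to the universal cover of $DC_{n-2}(Z)$ a \emph{gate at $c$}.
Lifting an excursion gives an ordered pair of gates.
Paths in $D_c$ commute with the move along the spoke, so this pair determines the excursion up to homotopy and composition with paths in $X'$.
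Call two gates equivalent if their excursion can be homotoped into $X'$ relative to its endpoints.
This is an equivalence relation.

If a gate for a spoke at $p$ meets a gate for a spoke at $q$, then they are equivalent: the two spoke moves commute, and making the outward move first keeps the path in $X'$.
The gates at $4$ are indexed by $\Z$, and the index changes by one when a particle passes the site $4$.
Deleting $9$ and $4$ from $Z$ leaves two arcs of four sites.
Since $2\le n-2\le6$, some path in $D_9$ carries one particle from one arc to the other.
Hence each gate at $9$ meets two consecutive gates at $4$.
Translating by deck transformations shows that all gates at $9$ and $4$ are equivalent.
Every gate for a spoke at $p$ meets a gate at $4$, and every gate for a spoke at $q$ meets a gate at $9$.
So all gates are equivalent, and $\delta$ and $\tau$ generate $\pi_1X$.

\emph{Relations.}
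Two particles can perform a swap using only the sites $\{3,4,5,q\}$.
Two particles can also perform a swap using any one of
\[
\{0,1,2,p\},\qquad\{9,0,1,p\},\qquad\{8,9,0,p\}.
\]
These three sets are disjoint from the first.
They are separated from it by $g$ sites of $Z$ on one side and $4-g$ sites on the other, where $g=0,1,2$, respectively.

Given $2\le j\le n/2$, take $g=j-2$.
Put two particles in each of the two sets, $j-2$ particles in the first gap, and the remaining $n-j-2\le4-g$ particles in the second gap.
We obtain commuting swaps of two pairs that are $j$ places apart.
Therefore, in $\pi_1X$,
\[
\delta^n=(\tau\delta)^{n-1}\qquad\text{and}\qquad[\tau,\delta^j\tau\delta^{-j}]=1\quad\text{for }2\le j\le n/2.
\]

These are the relations of Artin's two-generator presentation of $Br_n$ \cite{Art}; we recall why they suffice.
Put $s_i=\delta^{i-1}\tau\delta^{1-i}$.
The first relation says that $\delta=s_1\cdots s_{n-1}$, and it makes $\delta^n$ central, so $s_{i+n}=s_i$.
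The other relations then give $[s_i,s_j]=1$ for $2\le|i-j|\le n-2$.
With these, $\delta s_i=s_{i+1}\delta$ reduces to $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.
Thus there is a surjection $Br_n\to\pi_1X$.
The natural map $\pi_1X\to Br_n$ is surjective by Corollary~\ref{cor:homology}(b).
As $Br_n$ is Hopfian, both maps are isomorphisms.
\end{proof}

\subsection{Adding a row}\label{sub:row}

\begin{prop}\label{prop:row}
Let $w,h\ge3$, and suppose that $SBr_m(R_{w,h})\to Br_m$ is an isomorphism for all $m\le wh-4$.
Then $SBr_n(R_{w,h+1})\to Br_n$ is an isomorphism for all $n\le w(h+1)-4$.
\end{prop}

\begin{proof}
Let $\Gamma\subset K_{w,h+1}$ be the path that runs through all the rows from bottom to top in alternating directions.
The subcomplex $DC_n(\Gamma)$ is contractible and contains every vertex, so we use it as the base point for $G=\pi_1DC_n(K_{w,h+1})$.
Number the particles along $\Gamma$, and let $\sigma_i\in Br_n$ be the half twist of particles $i$ and $i+1$ along $\Gamma$.

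Suppose $L$ is the full subcomplex on an interval of $\Gamma$.
A \emph{loop in $L$} is a loop in which a block of consecutive particles moves in $L$ while the others rest on $\Gamma$ outside $L$.
Its class in $G$ does not change if the resting particles slide along $\Gamma$ outside $L$.
When Corollary~\ref{cor:homology}(b) applies to $L$, every braid of the moving block is the image of such a loop.

Let $K^-$ and $K^+$ consist of the bottom $h$ rows and the top $h$ rows.
Put $m=\min\{n,wh-4\}$ and $a=n-m$, so that $a\le w$ and $a<m$.
A loop in $K^-$ with at most $m$ particles in $K^-$ is \emph{lower}.
We define \emph{upper} loops in the same way using $K^+$.

\emph{Step 1: lower loops with the same image in $Br_n$ are equal in $G$.}
For loops with exactly $m$ particles in $K^-$, this is the hypothesis.
Consider one with $m'<m$ particles in $K^-$, so that $m-m'\le n-m'\le w$.
Delete from $K^-$ its last $m-m'$ sites along $\Gamma$, and call the result $L$.
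With $m'$ particles, $L$ has $wh-m\ge4$ holes.
By Corollary~\ref{cor:homology}(b), some loop in $L$ has the same image as ours, and by hypothesis the two loops are equal.
Sliding $m-m'$ resting particles into the deleted sites turns it into a lower loop with $m$ particles.
This proves the claim, and the same argument applies to upper loops.

\emph{Step 2: lifting the generators.}
There is a lower loop with image $\sigma_i$ if $i<m$, and an upper loop if $i>a$.
We check that they agree when $a<i<m$.
Put $\alpha=\min\{w,i-1\}$ particles in the bottom row and $\beta=\min\{w,n-i-1\}$ particles in the top row.
Then $\alpha,\beta\ge a$, and particles $i$ and $i+1$ lie in $K^-\cap K^+$.
This rectangle contains $n-\alpha-\beta$ particles.
That number is $2$ if $\alpha,\beta<w$, and is at most $n-w-a\le w(h-1)-4$ otherwise.
In both cases there are at least two holes, so $\sigma_i$ is the image of a loop in $K^-\cap K^+$.
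This loop is both lower and upper.
By Step 1, we obtain well-defined lifts $s_1,\dots,s_{n-1}\in G$ of the $\sigma_i$, and the subgroup $S$ that they generate contains all lower and upper loops.

\emph{Step 3: the lifts satisfy Artin's relations.}
Let $i<j$.
Step 1 gives the relation between $s_i$ and $s_j$ if $j<m$ or $i>a$.
Suppose instead that $i\le a$ and $j\ge m$.
Then $m=wh-4$ and $j-i\ge w(h-1)-4\ge2$, so we must show that $s_i$ and $s_j$ commute.

Choose integers $m_1$ and $m_2$ with
\[
i+1\le m_1\le2w-2,\qquad n-j+1\le m_2\le2w-2,\qquad n-w(h-3)\le m_1+m_2\le n.
\]
This is possible: the two lower bounds $i+1$ and $n-j+1$ are at most $w+1\le2w-2$, their sum is at most $n$, and $4w-4\ge n-w(h-3)$.
Place $m_1$ particles in the bottom two rows, $m_2$ in the top two rows, and the rest in between.
By Corollary~\ref{cor:homology}(b), there are loops in these two disjoint rectangles with images $\sigma_i$ and $\sigma_j$, and they commute.
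If we slide the resting particles of the first loop to the end of $\Gamma$, then $K^-$ contains $\max\{m_1,n-w\}\le m$ particles.
So the first loop is lower and equals $s_i$.
Symmetrically, the second equals $s_j$.

Hence $S\to Br_n$ is an isomorphism.

\emph{Step 4: $S=G$.}
Each edge of $DC_n(K_{w,h+1})$ determines an element of $G$, and these elements generate $G$.
Call a grid edge $f$ \emph{tame} if $S$ contains all the elements in which a particle moves along $f$.
The edges of $\Gamma$ are tame.
Moves along disjoint grid edges commute, so whether a move along $f$ lies in $S$ is unaffected by first moving other particles along tame edges disjoint from $f$.
There are at least three holes away from $f$.
If $f$ and three of these holes lie in $K^-$, then the move gives a lower loop and belongs to $S$.
The same holds for $K^+$.

Let $f\not\subset\Gamma$ join rows $r$ and $r+1$.
If $r\le h-2$, then row $h$ comes after $f$ along $\Gamma$ and has at least three sites.
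We can therefore slide holes down from the top row along $\Gamma$ until $K^-$ has three holes away from $f$.
So $f$ is tame.
By symmetry, $f$ is tame if $r\ge3$.

The only remaining case is $h=3$ and $r=2$.
Now all edges within the bottom two rows and within the top two rows are tame, as is the edge of $\Gamma$ between rows $2$ and $3$.
These edges still form a connected graph after the endpoints of $f$ are deleted.
Unlabeled particles on a connected graph can be moved from any arrangement to any other, so we can again bring three holes into $K^-$.
Thus every grid edge is tame.
\end{proof}

\subsection{Three holes are not enough}\label{sub:three}

Let $E$ be the flat vector bundle on $C_n(\R^2)$ associated with the permutation representation of $S_n$.
For $n\ge4$, two disjoint half twists define a torus in $C_n(\R^2)$.
On this torus $E$ is the sum of a trivial bundle and the M\"obius bundles of the two circle factors.
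Hence $w_2(E)$ is nonzero on some class in $H_2\big(C_n(\R^2);\Z\big)$.

\begin{prop}\label{prop:three}
If $w,h\ge3$ and $wh-3\le n\le wh$, then $H_2\big(SC_n(R_{w,h});\Z\big)\to H_2\big(C_n(\R^2);\Z\big)$ is not surjective.
\end{prop}

\begin{proof}
We show that $w_2(E)$ vanishes on every integral cellular $2$-cycle $z$ of $DC_n(K_{w,h})$.

A particle ranging over a grid square $Q$ uses three holes, so at most one $2$-cell involves $Q$.
Counting with sign the particles that cross a horizontal ray from the center of $Q$ defines a $1$-cochain.
Its coboundary is $\pm1$ on that $2$-cell and zero on all others.
Hence the cell does not occur in $z$, and $z$ lies in $DC_n(\Lambda)$, where $\Lambda$ is the $1$-skeleton of $K_{w,h}$.

In $DC_n(\Lambda)$, a particle moving along an edge is accompanied by a hole moving the opposite way.
The $d=wh-n$ holes therefore define a flat bundle $E'$ with structure group $S_d$.
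Let the vectors $e_u$, indexed by the sites, be an orthonormal basis of $\R^{wh}$, and let $\chi(u)=\pm1$ be the checkerboard coloring.
Assign $e_u$ to a particle resting at $u$, and $\chi(u)e_u$ to a hole resting at $u$.
To a particle moving from $u$ to $v$ and to its hole, assign
\[
\cos\theta\,e_u+\sin\theta\,e_v\qquad\text{and}\qquad\chi(v)\cos\theta\,e_v+\chi(u)\sin\theta\,e_u,\qquad0\le\theta\le\pi/2.
\]
These $wh$ vectors are orthonormal, so they trivialize $E\oplus E'$.
Thus $w_2(E)=w_2(E')+w_1(E')^2$ on $DC_n(\Lambda)$, and this class is pulled back from $BS_d$.
It vanishes on $z$ because $H_2(S_d;\Z)=0$ for $d\le3$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pi1} and \ref{thm:conn}}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
The presentation of $SBr_n(R_{3,3})$ is given by Lemma~\ref{lem:ring}.
Assume (c).
If $w=h=3$, then $n\le3$ and (a) follows from \cite{Pla}.
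Every other rectangle is obtained from $R_{4,3}$ by reflecting and adding rows, so (a) follows from Propositions~\ref{prop:base} and \ref{prop:row}.
Clearly (a) implies (b).

Suppose that (c) fails.
We use Hopf's theorem that $H_2(X;\Z)\to H_2(\pi_1X;\Z)$ is surjective for a connected complex $X$.
If $w=h=3$ and $n\in\{4,5\}$, then Lemma~\ref{lem:ring} gives $H_2\big(SBr_n(R_{3,3});\Z\big)=0$, whereas $H_2(Br_n;\Z)\ne0$.
If there are two or three holes, then the natural map is surjective by Corollary~\ref{cor:homology}(b), and it is not an isomorphism by Proposition~\ref{prop:three}.
Since $Br_n$ is Hopfian, (b) fails.
If there is at most one hole, then $DC_n(K_{w,h})$ is a graph, so its fundamental group is free, whereas $Br_n$ contains $\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $\widetilde X$ be the preimage of $SC_n(R_{w,h})$ in the universal cover of $C_n(\R^2)$.
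It is the homotopy fiber of both inclusions, so we must show that it is $k$-connected.
By Corollary~\ref{cor:homology}(a), its reduced homology vanishes through degree $k$.
This suffices for $k=0$.
For $k\ge1$ there are at least six holes, so $\widetilde X$ is simply connected by Theorem~\ref{thm:pi1}, and the Hurewicz theorem completes the proof.
\end{proof}

\section{Sharpness and further questions}\label{sec:further}

\subsection{Sharpness of the constants}

For $k\le3$, Gonz\'alez, Kahle, and Wawrykow \cite{GKW} observed from the computations in \cite{ABKMS} that the bound on the number of holes is sharp when $w=h=k+2$.
The heap model shows that Theorem~\ref{thm:conn} is sharp in this sense for all $k$.

\begin{prop}\label{prop:sharp}
Let $k\ge0$.
The inclusion $SF_n(R_{w,h})\hookrightarrow F_n(\R^2)$ is not $(k+1)$-connected in either of the following cases:
\begin{enumerate}
\item[(a)] $h\le k+1$ and $n\ge k+2$;
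\item[(b)] $w=h=k+2$ and $n=k+3$, so that there are $(k+1)(k+2)-1$ holes.
\end{enumerate}
\end{prop}

\begin{proof}
We use rational coefficients.
The configurations in which the points $1,\dots,m$ lie in order on a vertical line form a closed submanifold of $F_n(\R^2)$.
It is dual to Arnold's nonzero class $\omega_{12}\omega_{23}\cdots\omega_{m-1,m}$ in degree $m-1$ \cite{Arn}, and it misses $SF_n(R_{w,h})$ if $h<m$.
In that case restriction is not injective on $H^{m-1}$.
Taking $m=k+2$ proves (a).

For (b), apply Lemma~\ref{lem:apex} to $\big(Y_n(n,l),Y_n(n-1,l)\big)$ for $l\in\{n-1,n\}$.
Only the $n!$ apexes with one piece in each column can contribute.
Given such an apex, each piece after the first is a monomer, a dimer above the preceding piece, or a dimer below it.
For $l=n$, the complex $C_v$ is therefore the augmented chain complex of the boundary of the $(n-1)$-dimensional cross-polytope, shifted up by one.
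For $l=n-1$, two opposite facets are removed, namely those in which all $n$ pieces form a chain.
So the pair has homology $\Q^{n!}$, concentrated in degree $n-1$ if $l=n$ and in degree $n-2$ if $l=n-1$.

Reflect the second pair and consider the triple $Y_n(n,n)\supset Y_n(n-1,n)\supset Y_n(n-1,n-1)$.
Its exact sequence shows that the homology of $\big(F_n(\R^2),SF_n(R_{n-1,n-1})\big)$ has the same dimension in degrees $n-1$ and $n-2$.
It is nonzero in degree $n-1$, by the first paragraph with $m=n$.
Hence it is nonzero in degree $n-2=k+1$.
\end{proof}

\subsection{Questions}

In large rectangles, the inclusion of squares into points becomes $1$-connected at two holes and $2$-connected at four.
Our induction cannot detect a pattern of this kind in higher degrees, because it ends at the $(k+2)$ by $(k+2)$ square, where the quadratic bound is needed.

\begin{quest}
Fix $k\ge2$.
If $w$ and $h$ are sufficiently large, do $2k+2$ holes make the inclusion $(k+1)$-connected?
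\end{quest}

Pham, Wawrykow, and Zweiback also conjecture that for $w,h\ge5$ the groups $H_2\big(SC_n(R_{w,h});\Z\big)$ and $H_2\big(C_n(\R^2);\Z\big)$ agree exactly when there are at least five holes \cite[Subsection 5.3]{PWZ}.
Our results show that the natural map between them is surjective exactly when there are at least four holes, and that it is bijective when there are at least twelve.

\begin{quest}
For $w,h\ge5$ and $4\le wh-n\le11$, when is this map injective?
\end{quest}

\end{document}
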